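\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Tort}{\mathrm{Tort}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\grZ}{\mathrm{gr}_{\mathrm{area}}\mathrm{Zinb}}
\newcommand{\sha}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\bOm}{\overline{\Omega}}

\begin{document}

\title[A half-shuffle formula and the relations of areas]{An explicit half-shuffle formula and the defining relations of the area bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

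\begin{abstract}
We give a closed formula for the half-shuffle product in terms of shuffles and areas. We use it to present the universal Zinbiel envelope of any Tortkara algebra in characteristic zero as a quotient of its symmetric algebra. From this we prove the conjectured presentation of the graded operad attached to the area filtration of the Zinbiel operad, which had been checked up to arity seven, and we show that no finite presentation exists. We also determine all polynomial relations among iterated areas in the shuffle algebra, and prove that every finite dimensional Tortkara algebra is solvable.
\medskip

\noindent
MSC classes: 17A30, 17A50, 18M70.
\smallskip

\noindent
Keywords: shuffle product, Zinbiel algebra, Tortkara algebra, signed area, enveloping algebra.
\end{abstract}

\maketitle

\section{Introduction}

The signed area $\{a,b\}=\int(a\,db-b\,da)$ of two smooth functions vanishing at the origin satisfies the volume identity
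\begin{equation}\label{eq:vol}
a\cdot\{b,c\}+b\cdot\{c,a\}+c\cdot\{a,b\}
=\{\{a,b\},c\}+\{\{b,c\},a\}+\{\{c,a\},b\},
\end{equation}
which turns a sum of products into a sum of iterated areas~\cite{DLPR,SDLPR}. We show that this identity generates every polynomial relation among iterated areas. We do this for an arbitrary algebra of areas, and use the result to settle a conjecture on the identities that involve both the product and the area.

The algebraic form of the operation $\int a\,db$ is the {\bf half-shuffle}, or {\bf Zinbiel product}, of Sch\"utzenberger~\cite{Sc} and Loday~\cite{Lo}. Its symmetric part is the shuffle product $a\cdot b$ and its antisymmetric part is the area. Write $J(a,b,c)$ for the right hand side of Eq.~\eqref{eq:vol}. Dzhumadil'daev~\cite{Dz} found that the area satisfies the {\bf Tortkara identity}
\begin{equation}\label{eq:tort}
\{\{a,b\},\{c,b\}\}=\{J(a,b,c),b\}.
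\end{equation}
The linear span of the iterated areas was determined in~\cite{DIM} and~\cite{DLPR}, and it was shown in~\cite{DLPR,SDLPR} that they generate the shuffle algebra. Not every algebra satisfying Eq.~\eqref{eq:tort} can be realized by areas~\cite{DIM}. See~\cite{Br} for the associated triple systems and~\cite{GKK} for the nilpotent algebras of small dimension.

To study the two operations together, one filters the Zinbiel operad by the number of area brackets. This gives a graded operad $\grZ$. According to~\cite[Conjecture~5.6]{HS}, its defining identities should be Eq.~\eqref{eq:tort} and
\begin{gather}
(a\cdot b)\cdot c=0,\label{eq:nil}\\
\{a,b\}\cdot c=\{a,b\cdot c\}+\{a\cdot c,b\},\label{eq:der}\\
\{\{\cdots\{a_1\cdot a_2,a_3\},\cdots,a_{n-1}\},a_n\}
=\{\{\cdots\{a_1\cdot a_2,a_3\},\cdots,a_n\},a_{n-1}\},\quad n\geq 4.\label{eq:fam}
\end{gather}
The conjecture is verified there by computer up to arity $7$. That paper also asks for an explanation of the infinite family~\eqref{eq:fam}, and points to a link with the problem of embedding Tortkara algebras in Zinbiel algebras.

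We prove the conjecture in all arities by way of this embedding problem. Our tool is a closed formula for the half-shuffle. With $D_a=\{a,-\}$ and with powers taken in the shuffle product, it reads
\begin{equation}\label{eq:intro}
\int a^n\,db=\frac{1}{n+1}\sum_{j=0}^n a^{n-j}\cdot D_a^j(b).
\end{equation}
For example, $3\int a^2\,db=a^2\cdot b+a\cdot\{a,b\}+\{a,\{a,b\}\}$. The right hand side makes sense in the symmetric algebra of any Tortkara algebra, and we find that it defines a Zinbiel product as soon as Eq.~\eqref{eq:vol} is imposed. Besides the conjecture, this yields a criterion for a Tortkara algebra to be realizable by areas. It also shows that finite dimensional Tortkara algebras are solvable, a counterpart of the theorem of Dzhumadil'daev and Tulenbaev~\cite{DT} that finite dimensional complex Zinbiel algebras are nilpotent.

The conjecture includes the statement that Eq.~\eqref{eq:tort} implies all identities of the area alone. Those identities are the subject of~\cite{HS}, and we claim no novelty for this part. We give a proof of it so that the argument is self-contained.

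Section~\ref{sec:main} sets up the notation, states the three main theorems, and gives applications and examples. The computations with Eq.~\eqref{eq:intro} are collected in Section~\ref{sec:lem}, and the theorems are deduced from them in Section~\ref{sec:proof}. The appendix, Section~\ref{sec:app}, describes the graded operad by words. In that description Eq.~\eqref{eq:fam} becomes the commutativity of the shuffle product.

\section{Main theorems, applications and examples}\label{sec:main}

We work throughout over a field $\bfk$ of characteristic zero. The symbol $\cyc$ denotes a sum over the three cyclic permutations of $a,b,c$.

\subsection{The framework of Zinbiel and Tortkara algebras}\label{ss:frame}

A {\bf Zinbiel algebra} is a vector space $Z$ with a bilinear product $\succ$ such that
$$a\succ(b\succ c)=(a\succ b+b\succ a)\succ c.$$
Put
$$ab=a\cdot b:=a\succ b+b\succ a,\qquad \{a,b\}:=a\succ b-b\succ a.$$
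The first product is commutative and associative, and $\succ$ makes $Z$ a module over $\bfk\oplus Z$, with $1\succ z=z$. We write $dz$ for $z$ regarded as an element of this module, and put $d1=0$. Then $d$ is a derivation which is bijective on $Z$, and
$$d(a\succ b)=a\,db,\qquad d\{a,b\}=a\,db-b\,da.$$
Conversely, let $A=\bfk\oplus A_+$ be an augmented commutative algebra, and let $d$ be a derivation that maps $A_+$ bijectively onto an $A$-module. Then $f\succ g:=d^{-1}(f\,dg)$ is a Zinbiel product on $A_+$ whose symmetrization is the given product.

Identities in $Z$ can thus be checked by applying $d$. Both sides of Eq.~\eqref{eq:vol} have the differential $\cyc\{b,c\}\,da$. Likewise
\begin{gather}
abc=\cyc\{a,bc\},\label{eq:ex1}\\
\{a,b\}\,c-\{\{a,b\},c\}=\{a,bc\}+\{ac,b\},\label{eq:ex2}
\end{gather}
the differentials being $d(abc)$ and $2c\,(a\,db-b\,da)$ respectively.

For a vector space $V$, let $\Sh(V)=\bigoplus_{n\geq0}V^{\otimes n}$ be the shuffle algebra. Its augmentation ideal $\Sh(V)_+$ is the free Zinbiel algebra on $V$~\cite{Lo,Sc}, with
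$$w\succ(w'\otimes x)=(w\sha w')\otimes x,\qquad x\in V.$$
Let $F^j\subseteq\Sh(V)_+$ be spanned by the monomials in elements of $V$, formed with $\cdot$ and $\{\,,\}$, that contain at least $j$ brackets. The two operations pass to $\bigoplus_jF^j/F^{j+1}$, and the multilinear parts of these graded algebras form the operad $\grZ$. It is generated by the two operations and has dimension $n!$ in arity $n$. We write $\cA(V)\subseteq \Sh(V)_+$ for the span of the {\bf iterated areas}, that is, of the monomials formed with the bracket alone, including the elements of $V$.

A {\bf Tortkara algebra} is a vector space $\g$ with an anticommutative bracket satisfying Eq.~\eqref{eq:tort}. In terms of $D_a=\{a,-\}$, the definition of $J$ and Eq.~\eqref{eq:tort} read
\begin{equation}\label{eq:tortD}
J(a,b,c)=\{D_ab,c\}+\{b,D_ac\}-D_a\{b,c\},\qquad \{D_ab,D_ac\}=D_aJ(a,b,c).
\end{equation}
The free Tortkara algebra on $V$ is denoted by $\Tort(V)$. Every Zinbiel algebra is a Tortkara algebra under its bracket~\cite{Dz}. A Tortkara algebra is called {\bf special} if it embeds in one of these.

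Let $S(\g)$ be the symmetric algebra of the vector space $\g$. Define
$$r(a,b,c):=a\{b,c\}+b\{c,a\}+c\{a,b\}-J(a,b,c)\ \in S^2(\g)\oplus\g,\qquad a,b,c\in\g.$$
This expression is trilinear and alternating. Let $I(\g)$ be the ideal generated by all the $r(a,b,c)$, and let
$$E(\g):=S(\g)/I(\g)=\bfk\oplus E(\g)_+.$$

\subsection{Statements of the theorems}

The first theorem identifies the universal Zinbiel envelope.

\begin{theorem}\label{thm:env}
Let $\g$ be a Tortkara algebra. Then $E(\g)_+$ has a Zinbiel product whose symmetrization is the product of $E(\g)$, such that $\g\to E(\g)_+$ preserves brackets and
\begin{equation}\label{eq:main}
a^n\succ b=\frac1{n+1}\sum_{j=0}^na^{n-j}D_a^j(b),\qquad a,b\in\g,\ n\geq 0.
\end{equation}
Every bracket preserving linear map from $\g$ to a Zinbiel algebra $Z$ factors uniquely through a Zinbiel homomorphism $E(\g)_+\to Z$.
\end{theorem}

Part (a) of the second theorem is Conjecture~5.6 of~\cite{HS}.

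\begin{theorem}\label{thm:gr}
\begin{enumerate}
\item[(a)] The operad $\grZ$ is presented by a commutative product and an anticommutative bracket subject to Eqs.~\eqref{eq:tort}--\eqref{eq:fam}. In particular, the map $\Tort(V)\to\cA(V)$ is bijective.
\item[(b)] For each $n\geq4$, the identity of arity $n$ in Eq.~\eqref{eq:fam} does not follow from all the other identities in this list. Hence $\grZ$ is not finitely presented.
\end{enumerate}
\end{theorem}

The third theorem applies to all Tortkara algebras, whether special or not.

\begin{theorem}\label{thm:solv}
Let $\g$ be a Tortkara algebra.
\begin{enumerate}
\item[(a)] The subspace $\n=\g\cap I(\g)$ is an ideal of $\g$, the quotient $\g/\n$ is special, and $\{\{\n,\n\},\n\}=0$.
\item[(b)] If $\g$ is nonzero and finitely generated, then $\{\g,\g\}\neq\g$.
\end{enumerate}
\end{theorem}

These theorems are proved in Sections~\ref{ss:penv}, \ref{ss:pgr} and \ref{ss:psolv} respectively.

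\subsection{Applications}

\subsubsection{Relations among iterated areas}

\begin{coro}\label{co:sh}
The shuffle product induces a surjection $S(\cA(V))\to\Sh(V)$. Its kernel is the ideal generated by the elements $r(a,b,c)$ with $a,b,c\in\cA(V)$.
\end{coro}

\begin{proof}
By Theorem~\ref{thm:env}, $E(\Tort(V))_+$ has the universal property of the free Zinbiel algebra on $V$. So
\begin{equation}\label{eq:free}
E(\Tort(V))\cong\Sh(V).
\end{equation}
Now identify $\Tort(V)$ with $\cA(V)$ by Theorem~\ref{thm:gr}.
\end{proof}

The surjectivity is the generation theorem of~\cite{DLPR}. Note that Eq.~\eqref{eq:free} depends only on Theorem~\ref{thm:env}, so it may be used in the proof of Theorem~\ref{thm:gr}.

\subsubsection{Special algebras and simple algebras}

\begin{coro}
A Tortkara algebra $\g$ is special if and only if $\g\cap I(\g)=0$. In particular, every metabelian Lie algebra is a special Tortkara algebra.
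\end{coro}

\begin{proof}
By Theorem~\ref{thm:env}, $\g$ is special exactly when $\g\to E(\g)$ is injective. In a metabelian Lie algebra both sides of Eq.~\eqref{eq:tort} vanish. Since $J=0$, the ideal $I(\g)$ is generated by homogeneous quadrics and does not meet $\g\setminus\{0\}$.
\end{proof}

For a finite dimensional $\g$ given by rational structure constants, speciality can therefore be decided by a Gr\"obner basis computation in $\dim\g$ commuting variables.

\begin{coro}\label{co:solv}
Every finite dimensional Tortkara algebra is solvable. There is no finitely generated simple Tortkara algebra with nonzero bracket.
\end{coro}

\begin{proof}
In finite dimension, Theorem~\ref{thm:solv}(b) shows that the derived series decreases strictly until it reaches zero. A simple algebra with nonzero bracket satisfies $\{\g,\g\}=\g$.
\end{proof}

\subsection{Examples}

\subsubsection{The case of a zero bracket}
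Here $E(\g)=S(\g)$. Eq.~\eqref{eq:main} and the Leibniz rule give
$$f\succ g=\frac{q}{p+q}\,fg,\qquad f\in S^p(\g),\ g\in S^q(\g).$$

\subsubsection{The case of dimension two}
Let $\g$ have a basis $a,b$ with $\{a,b\}=b$. Then $E(\g)=\bfk[a,b]$ and
$$a^n\succ b=\frac{(1+a+\cdots+a^n)\,b}{n+1}.$$
This algebra is not nilpotent, so solvability cannot be replaced by nilpotency in Corollary~\ref{co:solv}.

\subsubsection{The case of three and four letters}
The multilinear parts of $\cA(V)$ in $1,2,3,4$ letters have dimensions $1,1,3,12$. In three letters, the multilinear part of $S(\cA(V))$ has dimension $3+3+1=7$, and the relation $r(x,y,z)$ reduces this to $3!$. In four letters the dimension is $12+12+3+6+1=34$. There are four relations of the form $w\,r(x,y,z)$ and six of the form $r(\{w,x\},y,z)$, which reduce it to $4!$.

\section{Preparatory lemmas}\label{sec:lem}

Fix a Tortkara algebra $\g$, and write $S=S(\g)$, $I=I(\g)$ and $S_{\leq m}=\bigoplus_{j\leq m}S^j$. Let $\Omega=S\otimes\g$ be the module of differentials of $S$, with elements written as sums of terms $f\,db$, and let $d:S\to\Omega$ be the universal derivation. Put
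$$\theta(b,c):=d\{b,c\}-b\,dc+c\,db,\qquad b,c\in\g,$$
and let $\Theta$ be the submodule generated by these elements. Let $\Theta_m$ and $I_m$ be the spans of the elements $f\,\theta(b,c)$ and $f\,r(a,b,c)$ with $f\in S_{\leq m}$. Both are zero when $m<0$.

By polarization, a linear map on $S^n$ is the same as a homogeneous polynomial map of degree $n$ on $\g$. So there is a linear map $K:\Omega\to S_+$ with
\begin{equation}\label{eq:K}
K(a^n\,db)=\frac1{n+1}\sum_{j=0}^na^{n-j}D_a^j(b).
\end{equation}
We first compare $K$ with $d$.

\begin{lemma}\label{lem:d}
\begin{enumerate}
\item[(a)] $K(df)=f$ for $f\in S_+$.
\item[(b)] $dK(f\,db)\equiv f\,db \pmod{\Theta_{n-1}}$ for $f\in S^n$ and $b\in\g$.
\item[(c)] $dr(a,b,c)=2\cyc a\,\theta(b,c)-\cyc\theta(\{b,c\},a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $D_aa=0$, we have $K(d(a^{n+1}))=(n+1)K(a^n\,da)=a^{n+1}$.

(b) We may take $f=a^n$. Put $b_j=D_a^j(b)$, so that $\theta(a,b_j)=db_{j+1}-a\,db_j+b_j\,da$. Collecting the terms in $da$ and in each $db_j$ gives
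$$\sum_{j=0}^{n-1}(n-j)a^{n-j-1}\theta(a,b_j)=d\Big(\sum_{j=0}^na^{n-j}b_j\Big)-(n+1)a^n\,db.$$

(c) By the definition of $\theta$,
$$dJ(a,b,c)=\cyc\big(\theta(\{b,c\},a)+\{b,c\}\,da-a\,d\{b,c\}\big).$$
Hence $dr(a,b,c)=2\cyc a\,d\{b,c\}-\cyc\theta(\{b,c\},a)$. Finally $\cyc a\,d\{b,c\}=\cyc a\,\theta(b,c)$, because $\cyc a\,(b\,dc-c\,db)=0$.
\end{proof}

The remaining computations use generating series. For $a,b,c\in\g$ we put
$$u=1-a,\qquad D=D_a,\qquad N=(1-D)^{-1},\qquad B=Nb,\qquad C=Nc.$$
The inverses are formal: $a$ stands for $\tau a$ with an indeterminate $\tau$, and all linear maps are extended to power series in $\tau$. An identity of such series is a sequence of polynomial identities in $a$, so it may be differentiated with respect to $a$. In this notation Eq.~\eqref{eq:K} is
\begin{equation}\label{eq:Kgen}
K(u^{-2}\,db)=u^{-1}B.
\end{equation}

\begin{lemma}\label{lem:res}
We have $N\{b,c\}=\{B,C\}-J(a,B,C)$.
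\end{lemma}

\begin{proof}
Write $J=J(a,B,C)$. Since $b=B-DB$ and $c=C-DC$, Eq.~\eqref{eq:tortD} gives
\begin{align*}
\{b,c\}&=\{B,C\}-\{DB,C\}-\{B,DC\}+\{DB,DC\}\\
&=\{B,C\}-J-D\{B,C\}+DJ=(1-D)\big(\{B,C\}-J\big).\qedhere
\end{align*}
\end{proof}

The next lemma shows that $K$ respects the relations $\theta=0$ up to the volume identity.

\begin{lemma}\label{lem:key}
We have
\begin{equation}\label{eq:key}
K\big(2u^{-3}\theta(b,c)\big)=u^{-2}\,r(a,B,C).
\end{equation}
Consequently, for $m\geq0$, we have $K(\Theta_m)\subseteq I_{m-1}$ and
\begin{equation}\label{eq:lead}
(m+1)(m+2)\,K\big(a^m\theta(b,c)\big)\equiv m\,a^{m-1}r(a,b,c)\pmod{I_{m-2}}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $K(u^{-2}\,dc)=u^{-1}Nc$ with respect to $a$ in the direction $b$. This gives
\begin{equation}\label{eq:K1}
K(2u^{-3}b\,dc)=u^{-2}\,b\,C+u^{-1}N\{b,C\}.
\end{equation}
Set $b=a$ and add $2K(u^{-2}\,dc)$. Since $u^{-2}a+u^{-1}=u^{-2}$ and $NDN+N=N^2$, we get
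\begin{equation}\label{eq:K2}
K(2u^{-3}\,dc)=u^{-2}Nc+u^{-1}N^2c.
\end{equation}
By Eqs.~\eqref{eq:K1} and \eqref{eq:K2}, the left hand side of Eq.~\eqref{eq:key} is $u^{-2}X+u^{-1}NY$, where
$$X=N\{b,c\}-bC+cB,\qquad Y=N\{b,c\}-\{b,C\}+\{c,B\}.$$
Substitute $b=B-DB$ and $c=C-DC$, and use Lemma~\ref{lem:res} and Eq.~\eqref{eq:tortD}. We find
\begin{align*}
X&=\{B,C\}-J(a,B,C)+C\{a,B\}+B\{C,a\}=u\{B,C\}+r(a,B,C),\\
Y&=-\{B,C\}-J(a,B,C)+\{DB,C\}+\{B,DC\}=-(1-D)\{B,C\}.
\end{align*}
This proves Eq.~\eqref{eq:key}. Its part of degree $m$ in $a$ is
$$(m+1)(m+2)\,K\big(a^m\theta(b,c)\big)=\sum_{i+j+l=m-1}(i+1)\,a^i\,r(a,D^jb,D^lc),$$
and the other two assertions follow.
\end{proof}

The last two lemmas are needed to bound the size of $\Tort(V)$. For $b\in\g$, define
$$P_b:S\to S,\qquad P_b(f)=bf+K(f\,db).$$

\begin{lemma}\label{lem:stable}
If a subspace of $S$ contains $I_0$ and is stable under every $P_b$, then it contains $I$.
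\end{lemma}

\begin{proof}
Define $\rho:S\otimes\Lambda^3\g\to I$ and $\vartheta:S\otimes\Lambda^2\g\to\Theta$ by
$$\rho(f\otimes a\wedge b\wedge c)=f\,r(a,b,c),\qquad\vartheta(f\otimes b\wedge c)=f\,\theta(b,c).$$
Let $\delta$ and $\kappa$ be the de Rham and Koszul differentials on $S\otimes\Lambda\g$. Thus
$$\delta(a^m\otimes\omega)=m\,a^{m-1}\otimes a\wedge\omega,\qquad\kappa(f\otimes a\wedge b\wedge c)=\cyc fa\otimes b\wedge c.$$
They square to zero, and $\delta\kappa+\kappa\delta=p+q$ on $S^p\otimes\Lambda^q\g$. So $\pi:=\delta\kappa/(n+4)$ is an idempotent on $S^{n+1}\otimes\Lambda^3\g$.

Let $f\in S^n$, $b\in\g$ and $\omega\in\Lambda^3\g$. Put
$$r=\rho(1\otimes\omega),\qquad\eta=bf\otimes\omega,\qquad g=K(f\,db).$$
Then $g\equiv bf/(n+1)$ modulo $S_{\leq n}$. By Lemma~\ref{lem:d}(b) and (c),
$$rf\,db\equiv r\,dg=d(rg)-g\,dr\equiv d(rg)-\frac2{n+1}\vartheta(\kappa\eta)\pmod{\Theta_{n+1}}.$$
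Apply $K$, using Lemma~\ref{lem:d}(a), the inclusion $K(\Theta_{n+1})\subseteq I_n$, and Eq.~\eqref{eq:lead} with $m=n+2$. We obtain
$$P_b(fr)\equiv\rho\Big(\frac{n+2}{n+1}\,\eta-\frac{2}{(n+1)(n+3)}\,\pi\eta\Big)\pmod{I_n}.$$
The operator applied to $\eta$ acts by $\frac{n+2}{n+1}$ on the kernel of $\pi$ and by $\frac{n+4}{n+3}$ on its image, so it is invertible. The elements $\eta$ span $S^{n+1}\otimes\Lambda^3\g$. Therefore $I_{n+1}\subseteq I_n+\sum_bP_b(I_n)$, and the lemma follows by induction on $n$.
\end{proof}

In any Tortkara algebra, put $G_{a,b}=D_{\{a,b\}}-[D_a,D_b]$, so that $G_{a,b}(z)=J(a,b,z)$. Differentiating the second identity of Eq.~\eqref{eq:tortD} with respect to $a$ in the direction $z$ gives the operator identity
\begin{equation}\label{eq:op}
D_aG_{b,c}=D_{J(a,b,c)}-D_{\{a,b\}}D_c-D_{\{c,a\}}D_b.
\end{equation}

\begin{lemma}\label{lem:mod}
Let $\g$ be a subalgebra of a Tortkara algebra $\h$, and let $U\subseteq\mathrm{End}(\h)$ be the unital algebra generated by the $D_a$ with $a\in\g$. Let $v$ be an element of a right $U$-module such that $vG_{b,c}=0$ for all $b,c\in\g$. Then the linear map
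$$\sigma:S\to vU,\qquad\sigma(a^n)=\frac1{n+1}\,vD_a^n,$$
is surjective and vanishes on $I$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:inter}
\sigma(f)D_b=\sigma(P_bf),\qquad f\in S,\ b\in\g.
\end{equation}
Lemma~\ref{lem:res}, applied in $\h$ with $c$ arbitrary, says that $ND_b=(D_B-G_{a,B})N$. Hence
\begin{equation}\label{eq:move}
vND_b=vD_BN.
\end{equation}
Differentiating $\sigma(u^{-2})=vN$ in the direction $b$ now gives
$$\sigma(2u^{-3}b)=vND_bN=vD_BN^2.$$
Take $b=(1-D)c$ with $c\in\g$, so that $B=c$. The part of degree $n$ in $a$, divided by $n+1$, is
$$vD_cD^n=\sigma\big((n+2)a^nc-n\,a^{n-1}D(c)\big).$$
Insert this into the part of degree $n$ of Eq.~\eqref{eq:move}. With $b_j=D^j(b)$, we get
$$vD^nD_b=\sum_{j=0}^nvD_{b_j}D^{n-j}=\sigma\Big((n+1)a^nb+\sum_{j=0}^na^{n-j}b_j\Big)=(n+1)\,\sigma(P_b(a^n)).$$
This proves Eq.~\eqref{eq:inter}. It follows that the image of $\sigma$ is a submodule containing $v$, and that $\ker\sigma$ is stable under every $P_b$.

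By Lemma~\ref{lem:stable}, it remains to check that $\sigma(r(a,b,c))=0$. The Jacobi identity for commutators gives $\cyc[D_a,G_{b,c}]=\cyc[D_a,D_{\{b,c\}}]$. Combining this with the cyclic sum of Eq.~\eqref{eq:op}, we find
$$\cyc G_{b,c}D_a=3D_{J(a,b,c)}-\cyc\big(D_aD_{\{b,c\}}+D_{\{b,c\}}D_a\big).$$
For $x,y\in\g$ we have $vD_x=2\sigma(x)$ and $v(D_xD_y+D_yD_x)=6\sigma(xy)$. So acting on $v$ gives $0=-6\,\sigma(r(a,b,c))$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

We construct the envelope first. We then use it to determine the free Tortkara algebra, after which the other two theorems follow.

\subsection{Proof of Theorem~\ref{thm:env}}\label{ss:penv}

Write $E=E(\g)$, and consider the $E$-module
$$\bOm:=\Omega/(\Theta+I\Omega).$$
By Lemma~\ref{lem:d}(c), $d$ induces a derivation $E\to\bOm$.

We claim that $K$ induces a map $\bOm\to E_+$. Lemma~\ref{lem:key} gives $K(\Theta)\subseteq I$. The space $I\Omega$ is spanned by the elements $r\omega$ with $r=r(a,b,c)$ and $\omega\in\Omega$. By Lemma~\ref{lem:d}(b) and (c),
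$$r\omega\equiv r\,dK(\omega)\equiv d\big(rK(\omega)\big)\pmod\Theta.$$
So $K(r\omega)\equiv rK(\omega)\equiv0$ modulo $I$, which proves the claim.

By Lemma~\ref{lem:d}(a) and (b), the maps $d:E_+\to\bOm$ and $K:\bOm\to E_+$ are mutually inverse. As explained in Section~\ref{ss:frame}, $f\succ g:=K(f\,dg)$ is then a Zinbiel product with the required symmetrization. It satisfies Eq.~\eqref{eq:main} by the definition of $K$. The map $\g\to E_+$ preserves brackets because $\theta(b,c)=0$ in $\bOm$.

Now let $\varphi:\g\to Z$ preserve brackets. It extends to an algebra homomorphism $S\to\bfk\oplus Z$, which vanishes on $I$ by Eq.~\eqref{eq:vol}. The map
$$\psi:\Omega\to Z,\qquad f\,db\mapsto\varphi(f)\succ\varphi(b),$$
is $S$-linear and vanishes on $\Theta+I\Omega$. It satisfies $\psi(dg)=\varphi(g)$ for $g\in S_+$ by the Leibniz rule. Hence, for $f,g\in E_+$,
$$\varphi(f\succ g)=\psi\big(d(f\succ g)\big)=\psi(f\,dg)=\varphi(f)\succ\varphi(g).$$
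The factorization is unique since the image of $\g$ generates $E_+$. \qed

\subsection{The free Tortkara algebra}

For a Tortkara algebra $\g$ and $b,c\in\g$, define a linear map $W(-;b,c):S(\g)\to\g$ by
$$W(a^n;b,c)=\frac1{n+1}\sum_{j=0}^n\{D_a^jb,D_a^{n-j}c\}.$$
Equivalently, $W(u^{-2};b,c)=\{B,C\}$.

\begin{lemma}\label{lem:W}
For $f\in S(\g)$, the image of $W(f;b,c)$ in $E(\g)$ is $(f\succ b)\succ c-(f\succ c)\succ b$.
\end{lemma}

\begin{proof}
It suffices to take $f=u^{-2}$. By Eq.~\eqref{eq:Kgen}, $u^{-2}\succ b=u^{-1}B$. So in $\bOm$ we have
$$db=u^2\,d(u^{-1}B)=u\,dB+B\,da,$$
and similarly for $c$. The differential of $(f\succ b)\succ c-(f\succ c)\succ b$ is therefore
\[u^{-1}B\,dc-u^{-1}C\,db=B\,dC-C\,dB=d\{B,C\}.\qedhere\]
\end{proof}

For $\xi\in V^*$, define $\partial_\xi$ on $\Sh(V)$ by $\partial_\xi(1)=0$ and $\partial_\xi(w\otimes x)=\xi(x)w$. Then $\partial_\xi(f\succ g)=f\,\partial_\xi g$, and so $\partial_\xi$ is a derivation of the shuffle product. It follows that
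\begin{equation}\label{eq:hess}
\partial_\xi^2\{f,g\}=f\,\partial_\xi^2g-g\,\partial_\xi^2f.
\end{equation}
The following description of the iterated areas is due to~\cite{DIM,DLPR}. Lemma~\ref{lem:W} gives a short proof.

\begin{lemma}\label{lem:areas}
We have
$$\cA(V)=\big\{f\in\Sh(V)_+\ \big|\ \partial_\xi^2f=0\text{ for all }\xi\big\}=V\oplus\bigoplus_{n\geq2}V^{\otimes(n-2)}\otimes\Lambda^2V.$$
\end{lemma}

\begin{proof}
The second equality is immediate, and Eq.~\eqref{eq:hess} shows that $\cA(V)$ lies in this space. Conversely, let $w$ be a word and $x,y\in V$. By Eq.~\eqref{eq:free}, $w$ is the image of some $f\in S(\Tort(V))$. By Lemma~\ref{lem:W}, $w\otimes(x\otimes y-y\otimes x)$ is the image of $W(f;x,y)\in\Tort(V)$.
\end{proof}

\begin{prop}\label{pp:tort}
The multilinear part of the free Tortkara algebra on $n\geq2$ generators has dimension $n!/2$. For every $V$, the map $\Tort(V)\to\cA(V)$ is bijective.
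\end{prop}

\begin{proof}
Let $t_n$ be the dimension in question, with $t_1=1$. By Lemma~\ref{lem:areas}, the multilinear part of $\cA(V)$ has dimension $n!/2$. In characteristic zero, injectivity can be tested on multilinear parts. So it suffices to prove $t_n\leq n!/2$ for $n\geq 2$.

Let $V$ have the basis $x_1,\dots,x_n$, where $n\geq 1$. Take $\g=\Tort(V)$ and $\h=\Tort(V\oplus\bfk z)$, and let $U$ be as in Lemma~\ref{lem:mod}. It is graded by the multidegree in the $x_i$. Every multilinear monomial in $x_1,\dots,x_n,z$ has the form $\pm D_{a_1}\cdots D_{a_j}(z)$ with $a_i\in\g$. So $t_{n+1}$ is at most the dimension of the multilinear part of $U$.

Let $\g_p$ be the part of $\g$ of degree $p$, and let $U^p$ be the right ideal generated by the $D_a$ with $a\in\bigoplus_{q\geq p}\g_q$. Then $U=\bfk\oplus U^1$, and $U^{n+1}$ has no multilinear part. Let $a\in\g_p$, and let $v$ be the class of $D_a$ in $U^p/U^{p+1}$. Eq.~\eqref{eq:op} shows that $vG_{b,c}=0$ for all $b,c\in\g$. Thus Lemma~\ref{lem:mod} and Eq.~\eqref{eq:free} give a surjection
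$$\g_p\otimes\Sh(V)\longrightarrow U^p/U^{p+1}$$
that preserves multidegrees. By induction on $n$,
\[t_{n+1}\leq\sum_{p=1}^n\binom np\,t_p\,(n-p)!\leq n!+(n-1)\frac{n!}2=\frac{(n+1)!}2.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gr}}\label{ss:pgr}

Let $\cO$ be the operad with the presentation in part (a). We prove (a) in three steps and (b) in a fourth.
\smallskip

\noindent{\bf Step 1. The identities hold in $\grZ$.}
Eq.~\eqref{eq:tort} already holds in Zinbiel algebras. Eqs.~\eqref{eq:nil} and \eqref{eq:der} are the terms with the fewest brackets in Eqs.~\eqref{eq:ex1} and \eqref{eq:ex2}. For $f\in\Sh(V)_+$ and $x,y\in V$, Eq.~\eqref{eq:hess} gives
$$\partial_\xi^2\{\{f,x\},y\}=x\cdot y\cdot\partial_\xi^2f,$$
which is symmetric in $x$ and $y$. By Lemma~\ref{lem:areas}, the difference of the two sides of Eq.~\eqref{eq:fam}, evaluated on $n$ letters, is therefore a combination of iterated areas. Each of these has $n-1$ brackets, while the two sides have $n-2$. So Eq.~\eqref{eq:fam} holds in $\grZ$.

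We obtain a surjection $\cO\to\grZ$, and it remains to show that $\dim\cO(n)\leq n!$ for $n\geq2$.
\smallskip

\noindent{\bf Step 2. Monomials with two products vanish.}
Let $Q$ be the free $\cO$-algebra on $V$. Let $M$ be the span of the elements
$$D_{a_1}\cdots D_{a_j}(b\cdot c),\qquad j\geq0,\quad a_1,\dots,a_j,b,c\in Q.$$
Eq.~\eqref{eq:fam} says that the operators $D_a$, $a\in Q$, commute on $M$. We claim that
\begin{equation}\label{eq:MM}
\{M,M\}=0,\qquad M\cdot Q=0.
\end{equation}
By Eqs.~\eqref{eq:nil} and \eqref{eq:der},
$$0=(\{a,b\}\cdot c)\cdot e=\{a\cdot e,b\cdot c\}+\{a\cdot c,b\cdot e\}.$$
Thus $\{a\cdot c,b\cdot e\}$ is antisymmetric in $c,e$ and symmetric in $a,c$, so it is zero. Since the operators $D$ commute on $M$, it follows that $D_{a\cdot c}$ vanishes on $M$. Then, for $m\in M$, the operator $D_m$ vanishes on every product $a\cdot c$, and hence on $M$. This proves $\{M,M\}=0$. The equality $M\cdot Q=0$ follows by induction on $j$, from Eq.~\eqref{eq:nil} and
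$$\{a,m\}\cdot c=\{a,m\cdot c\}+\{a\cdot c,m\}.$$

\noindent{\bf Step 3. The dimension bound.}
Let $T\subseteq Q$ be the image of $\Tort(V)$. Let $M_0\subseteq M$ be spanned by the elements $D_{a_1}\cdots D_{a_j}(x\cdot y)$ with $a_i\in T$ and $x,y\in V$. By Eq.~\eqref{eq:der} and induction on the degree, $T\cdot T\subseteq M_0$. Together with Eq.~\eqref{eq:MM}, this shows that $T+M_0$ is closed under both operations. Hence
\begin{equation}\label{eq:Q}
Q=T+M_0.
\end{equation}

The commuting operators $D_a$ make $M_0$ a module over $S(\Tort(V))$. On $M_0$ we have $G_{b,c}=D_{\{b,c\}}$, so Eq.~\eqref{eq:op} says that $r(a,b,c)$ acts as zero. By Eq.~\eqref{eq:free}, $M_0$ is therefore a quotient of $\Sh(V)\otimes S^2V$. The multilinear part of this space in $n$ letters has dimension $\binom n2(n-2)!=n!/2$. Proposition~\ref{pp:tort} and Eq.~\eqref{eq:Q} now give
$$\dim\cO(n)\leq\frac{n!}2+\frac{n!}2=n!.$$
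This proves (a).
\smallskip

\noindent{\bf Step 4. Independence.}
Fix $n\geq4$ and a vector space $Y$ with basis $x,y$. Consider the graded space
$$Y\oplus S^2Y\oplus\cdots\oplus S^{n-1}Y\oplus(Y\otimes S^{n-1}Y),$$
in degrees $1,\dots,n$. For $a,b\in Y$ and $f\in S^jY$, put
$$a\cdot b=ab,\qquad\{a,f\}=-\{f,a\}=\begin{cases}af&\text{if }2\leq j\leq n-2,\\ a\otimes f&\text{if }j=n-1.\end{cases}$$
All other products and brackets of homogeneous elements are zero.

Eq.~\eqref{eq:nil} is clear. The left hand side of Eq.~\eqref{eq:der} is always zero. Its right hand side vanishes unless $a,b,c\in Y$, and then it is $abc-abc=0$. The left hand side of Eq.~\eqref{eq:tort} is always zero. On homogeneous elements, $J$ can be nonzero only when two arguments $a,b$ lie in $Y$ and the third, $f$, has degree at least $2$. Its value is then $\pm[D_a,D_b]f$, which is zero unless it has degree $n$. So the right hand side of Eq.~\eqref{eq:tort} vanishes too.

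Finally, consider the identity of arity $l$ in Eq.~\eqref{eq:fam}, on homogeneous arguments. Both sides are zero unless all the arguments lie in $Y$. In that case they agree for $l<n$ and vanish for $l>n$. For $l=n$, the arguments $x,\dots,x,y$ give $\pm y\otimes x^{n-1}$ on one side and $\pm x\otimes x^{n-2}y$ on the other. So this is the only identity in the list that fails.

If $\grZ$ were finitely presented, finitely many identities from the list would imply the rest. We have just excluded this, so (b) is proved. \qed

\subsection{Proof of Theorem~\ref{thm:solv}}\label{ss:psolv}

(a) The space $\n$ is the kernel of the bracket preserving map $\g\to E(\g)_+$. So it is an ideal and $\g/\n$ is special.

We claim that $W(f;b,c)=0$ for all $f\in I(\g)$ and $b,c\in\g$. The maps $W$ and the generators of $I(\g)$ are compatible with homomorphisms, so we may assume that $\g$ is free. In that case $\g$ embeds in $E(\g)$ by Proposition~\ref{pp:tort}, and the claim follows from Lemma~\ref{lem:W}.

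Taking $f=a\in\n$ gives $\{\{a,b\},c\}+\{b,\{a,c\}\}=0$, that is,
$$\{\{b,a\},c\}=\{b,\{a,c\}\}.$$
So the bracket is associative on $\n$. For $a,b,c\in\n$ we get
$$\{\{a,b\},c\}=\{a,\{b,c\}\}=-\{\{b,c\},a\}.$$
Using this three times gives $\{\{a,b\},c\}=-\{\{a,b\},c\}$, so the element is zero.
\smallskip

(b) Suppose that $\g$ is finitely generated and $\g=\{\g,\g\}$. Let $E$ and $\bOm$ be as in Section~\ref{ss:penv}. The relation $d\{b,c\}=b\,dc-c\,db$ shows that the $E$-module $\bOm$ is generated by the differentials of the generators of $\g$. It also shows that $\bOm=E_+\bOm$. By Nakayama's lemma there is $e\in E_+$ with $(1-e)\bOm=0$. Then
$$d\big((1-e)^2\big)=-2(1-e)\,de=0.$$
Since $d$ is injective on $E_+$, this forces $(1-e)^2=1$. So $\bOm$ is annihilated by a unit, and $E_+\cong\bOm=0$. Hence $\n=\g$, and part (a) gives $\g=\{\{\g,\g\},\g\}=0$. \qed

\section{Appendix: a shuffle model of the graded operad}\label{sec:app}

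This section is not used above. It restates Theorem~\ref{thm:gr}(a) in terms of words. Regard $\Sh(V)\otimes S^2V$ as a space of $\Sh(V)$-valued quadratic functions of $\xi\in V^*$. It is a module over $\Sh(V)$ through the shuffle product on the first factor.

\begin{theorem}
The free algebra on $V$ subject to Eqs.~\eqref{eq:tort}--\eqref{eq:fam} is
$$\cA(V)\oplus\big(\Sh(V)\otimes S^2V\big).$$
The bracket on $\cA(V)$ is the area. For $a,b\in\cA(V)$ and $m,m'\in\Sh(V)\otimes S^2V$, the other operations are
$$(a\cdot b)(\xi)=2\,\partial_\xi a\sha\partial_\xi b,\qquad\{a,m\}=a\sha m,\qquad\{m,m'\}=a\cdot m=m\cdot m'=0.$$
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:gr}(a), the free algebra is the graded algebra associated with $\Sh(V)_+$. By Eq.~\eqref{eq:Q}, it consists of the two pieces $\cA(V)$ and $\Sh(V)_+/\cA(V)$. By Lemma~\ref{lem:areas}, the map $f\mapsto(\xi\mapsto\partial_\xi^2f)$ identifies the second piece with $\Sh(V)\otimes S^2V$. The formula for $a\cdot b$ is the Leibniz rule for $\partial_\xi^2$, and the formula for $\{a,m\}$ is Eq.~\eqref{eq:hess}. The remaining operations vanish by Eq.~\eqref{eq:MM}.
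\end{proof}

In this model, for $a_i\in\cA(V)$, both sides of Eq.~\eqref{eq:fam} equal $(-1)^n\,a_3\sha\cdots\sha a_n\sha(a_1\cdot a_2)$. So the infinite family expresses the commutativity of the shuffle product, acting on second derivatives.

\begin{thebibliography}{99}

\bibitem{Br} M.~Bremner, On tortkara triple systems, {\em Comm. Algebra} {\bf 46} (2018), 2396--2404.

\bibitem{DLPR} J.~Diehl, T.~Lyons, R.~Prei{\ss} and J.~Reizenstein, Areas of areas generate the shuffle algebra, arXiv:2002.02338.

\bibitem{Dz} A.~S.~Dzhumadil'daev, Zinbiel algebras under $q$-commutators, {\em J. Math. Sci.} {\bf 144} (2007), 3909--3925.

\bibitem{DIM} A.~S.~Dzhumadil'daev, N.~A.~Ismailov and F.~A.~Mashurov, On the speciality of Tortkara algebras, {\em J. Algebra} {\bf 540} (2019), 1--19.

\bibitem{DT} A.~S.~Dzhumadil'daev and K.~M.~Tulenbaev, Nilpotency of Zinbiel algebras, {\em J. Dyn. Control Syst.} {\bf 11} (2005), 195--213.

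\bibitem{GKK} I.~Gorshkov, I.~Kaygorodov and M.~Khrypchenko, The algebraic classification of nilpotent Tortkara algebras, {\em Comm. Algebra} {\bf 48} (2020), 3608--3623.

\bibitem{HS} {\em Identities and left-normed commutators in half-shuffle algebras}, preprint (2026), arXiv:2612.26507.

\bibitem{Lo} J.-L.~Loday, Cup-product for Leibniz cohomology and dual Leibniz algebras, {\em Math. Scand.} {\bf 77} (1995), 189--196.

\bibitem{SDLPR} C.~Salvi, J.~Diehl, T.~Lyons, R.~Prei{\ss} and J.~Reizenstein, A structure theorem for streamed information, {\em J. Algebra} {\bf 634} (2023), 911--938.

\bibitem{Sc} M.-P.~Sch\"utzenberger, Sur une propri\'et\'e combinatoire des alg\`ebres de Lie libres pouvant \^etre utilis\'ee dans un probl\`eme de math\'ematiques appliqu\'ees, S\'eminaire Dubreil, Paris, 1958/59.

\end{thebibliography}

\end{document}
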